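\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\m}{\mathfrak m}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of H\"older continuity for harmonic maps\\
from $\RCD(K,N)$ spaces to $\CAT(1)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gennaioli, Gigli, Zhang and Zhu proved that a harmonic map from a domain in an $\RCD(K,N)$ space to a ball of radius less than $\pi/2$ in a $\CAT(1)$ space is locally H\"older continuous. We give a short proof for the full range of radii. We show directly that shrinking a ball in the source by the factor $25$ shrinks a ball containing its image by a fixed factor. The only elliptic estimate we quote is the mean value inequality for real subharmonic functions. The proof uses no Green function, no Harnack inequality for supersolutions, no gradient flow and no barycentre.
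\end{abstract}

\section{Introduction}

Let $(X,d_X,\m)$ be an $\RCD(K,N)$ space with $N<\infty$ and $\operatorname{supp}\m=X$, and let $\Omega\subset X$ be open. Let $(Y,d)$ be a complete $\CAT(1)$ space, not necessarily locally compact. Fix $o\in Y$ and $0<\rho<\pi/2$, and put
\[
Z=\{y\in Y: d(y,o)\le\rho\}.
\]
We call $u:\Omega\to Z$ \emph{harmonic} if it has finite Korevaar--Schoen energy and no map $\Omega\to Z$ that agrees with $u$ outside a compact subset of $\Omega$ has smaller energy. This includes the $Z$-valued minimizers with prescribed boundary values, whether competitors take values in $Y$, as in \cite{GGZZ}, or in $Z$, as in \cite{Sak}. Write $K^-=\max\{-K,0\}$.

\begin{theorem}\label{main}
Every harmonic map $u:\Omega\to Z$ has a locally H\"older continuous representative. More precisely, for each $R>0$ there is $\alpha=\alpha(N,K^-R^2,\rho)\in(0,1)$ such that
\begin{equation}\label{holder}
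d(u(x),u(y))\le 8\rho\Big(\frac{d_X(x,y)}{R}\Big)^{\alpha}
\qquad\text{whenever } B_R(x)\cup B_R(y)\subset\Omega .
\end{equation}
\end{theorem}

The first sentence is the H\"older theorem of Gennaioli, Gigli, Zhang and Zhu \cite[Theorem~3.12]{GGZZ}. Rescaling $d$ gives the result for balls of radius less than $\pi/(2\sqrt\kappa)$ in $\CAT(\kappa)$ spaces, $\kappa>0$. We do not revisit the other results of \cite{GGZZ}.

\paragraph{Previous work.}
For smooth manifolds, regularity in such balls goes back to Hildebrandt, Kaul and Widman \cite{HKW}. For $\CAT(1)$ targets, Serbinowski \cite{Ser} treated Riemannian sources, Eells and Fuglede \cite{EF,Fug} polyhedra, and Huang and Zhang \cite{HZ} Alexandrov spaces. For singular sources and $\CAT(0)$ targets, H\"older continuity is due to Jost \cite{Jost} and Lin \cite{Lin}. Lin's argument uses compactness in the target, which is not available here. Lipschitz continuity from $\RCD$ to $\CAT(0)$ spaces is due to Gigli \cite{Gig} and to Mondino and Semola \cite{MS}.

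The strongest known result in our setting is Gennaioli's recent theorem that $u$ is locally Lipschitz \cite{Gen}. Its proof takes the H\"older theorem as an input. The only earlier proof of the H\"older theorem in this generality that we know is that of \cite{GGZZ}, which follows \cite{Jost}.

\paragraph{What is new.}
Our contribution is the proof. Apart from basic Sobolev calculus and $\CAT(1)$ geometry, it rests on the four standard facts in Section~\ref{facts}. The proof in \cite{GGZZ} uses versions of these facts as well, and needs the following further tools, which we remove. (We compare with the arXiv version of August 2024.)
\begin{enumerate}
\item To obtain subharmonic functions, \cite{GGZZ} uses gradient flows in $\CAT(\kappa)$ spaces and differentials of metric-valued maps \cite{GN}. We use one comparison triangle and the law of cosines in $\mathbb R^3$ (Lemma~\ref{variation}).
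\item To obtain decay of the oscillation, \cite{GGZZ} uses two-sided Green function bounds, Jost's multiscale consequence of the weak Harnack inequality, and means and convex hulls in the target. We use one test function at one scale, and move the centre of a ball along one geodesic (Proposition~\ref{shrink}).
\item The Poincar\'e inequality for maps is quoted in \cite{GGZZ}. We need only an $L^1$ version, which follows from the scalar inequality in a few lines (Lemma~\ref{poincare}).
\end{enumerate}
The argument also treats all $\rho<\pi/2$ at once. The iteration in \cite{GGZZ} uses subharmonicity of $d(u,p)^2$ for points $p$ in the convex hull of the image. A priori such points are only within $2\rho$ of the values of $u$, so convexity gives this directly only for $\rho<\pi/4$. Each centre we use is at distance less than $\pi/2$ from all the relevant values of $u$.

\paragraph{The idea and its sources.}
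Suppose that $u$ maps $25B$ into a ball with centre $p$. If $u(B)$ stays away from the boundary sphere, a smaller concentric ball contains it. Otherwise $u$ is close in mean to a single point $q$. Moving the centre a little towards $q$ then gives a smaller ball containing $u(B)$.

Shrinking balls with moving centres come from the smooth theory \cite{HKW,Caf}. The principle that the energy is small when a maximum barely decreases also drives \cite{Jost}. We implement it with Moser's logarithm \cite{Mos}, keeping the energy term in the resulting inequality. That one inequality replaces both the Green function and the weak Harnack inequality.

\section{Standard facts}\label{facts}

Fix $R>0$. The letter $C$ denotes constants depending only on $N$, $K^-R^2$ and $\rho$. Integrals over subsets of $X$ are taken with respect to $\m$. We write $v_B=\fint_Bv$ for the mean on a ball $B$, and $tB$ for the concentric ball with $t$ times the radius. The space $X$ is proper and geodesic.

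For $v\in W^{1,2}_{\rm loc}(U)$ and $0\le g\in L^1_{\rm loc}(U)$, the inequality $-\Delta v\ge g$ in $U$ means that
\[
\int\langle\nabla v,\nabla\varphi\rangle\ge\int g\varphi
\]
for all Lipschitz $\varphi\ge0$ with compact support in $U$. By density and Fatou's lemma it then holds for all $0\le\varphi\in W^{1,2}$ with compact support in $U$. We call $v$ subharmonic if $-\Delta(-v)\ge0$.

Let $B$ be a ball of radius $r\le R$, and let $v$ be a real $W^{1,2}$ function on a neighbourhood of $\overline{2B}$.
\begin{itemize}
\item[(D)] \emph{Doubling} \cite{Stu}: $\m(2B)\le C\m(B)$.
\item[(P)] \emph{Poincar\'e inequality} \cite{Raj}: $\fint_B|v-v_B|\le Cr\fint_{2B}|\nabla v|$.
\item[(M)] \emph{Mean value inequality}: if $v$ is subharmonic, then $\esssup_Bv\le C\fint_{2B}|v|$.
\end{itemize}
Fact (M) is the usual local boundedness estimate that follows from (D) and (P); see \cite[Chapter~8]{BB} or \cite[Section~4]{KS}. It holds equally for discontinuous subharmonic functions.

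The fourth fact describes the energy \cite[Theorem~5.7 and Proposition~6.7]{GT}. Let $n$ be the essential dimension of $X$.
\begin{itemize}
\item[(E)] If $v$ is a map of finite energy from an open subset of $X$ to a complete metric space, then
\[
e_v(x)=(n+2)\lim_{r\to0}\fint_{B_r(x)}\frac{d(v(x),v(x'))^2}{r^2}\,d\m(x')
\]
exists and is finite for a.e.\ $x$, and the energy of $v$ is $(n+2)^{-1}\int e_v$. The real functions of finite energy are the $W^{1,2}$ functions, and for them $e_v=|\nabla v|^2$.
\end{itemize}
From now on $u$ is harmonic and $e=e_u$. By (E) and the triangle inequality, for every $q\in Y$ we have $d(u,q)\in W^{1,2}_{\rm loc}(\Omega)$ and $|\nabla d(u,q)|\le\sqrt e$ a.e.

In the target, any two points $y,z\in Z$ are joined by a unique geodesic $[y,z]$. It lies in $Z$ and depends continuously on its endpoints. Two points on a geodesic triangle of perimeter less than $2\pi$ are no farther apart than their comparison points in the unit sphere $\mathbb S^2\subset\mathbb R^3$. See \cite[Chapter~II.1]{BH}.

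\section{Two lemmas}

The first lemma is the only place where minimality is used. Its statement is known \cite{Ser,GGZZ}. We prove it by transplanting the usual variation of sphere-valued maps to a comparison triangle.

\begin{lemma}\label{variation}
Let $U\subset\Omega$ be open, let $p\in Z$, and suppose that $d(u,p)\le s<\pi/2$ a.e.\ in $U$. Then $f=\cos d(u,p)$ satisfies $-\Delta f\ge(\cos s)\,e$ in $U$.
\end{lemma}

\begin{proof}
Put $c=\cos s$. After changing $u$ on a null set, $d(u,p)\le s$ everywhere in $U$. Given $y\in Z$ with $d(y,p)\le s$ and $a\ge0$, identify $[y,p]$ isometrically with an arc $[\bar y,\bar p]\subset\mathbb S^2$. Let $y^a\in[y,p]$ be the point corresponding to $(\bar y+a\bar p)/|\bar y+a\bar p|$. It depends continuously on $(y,a)$, and $y^0=y$.

Take two such pairs $(y,a)$ and $(z,b)$. Put $\ell=d(y,z)$ and $\lambda=d(y^a,z^b)$, both of which are at most $2s<\pi$. The triangle $pyz$ has perimeter at most $4s<2\pi$. Let $\bar p\bar y\bar z$ be its comparison triangle, and set $V=\bar y+a\bar p$ and $W=\bar z+b\bar p$. Then $|V|\ge V\cdot\bar y\ge1+ca$, likewise $|W|\ge1+cb$, and $\lambda\le\angle(V,W)$ by comparison. Hence
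\[
(1+ca+cb)(2-2\cos\lambda)\le|V||W|\big(2-2\cos\angle(V,W)\big)\le|V-W|^2=2-2\cos\ell+S,
\]
where
\[
S=2(a-b)\big(\cos d(y,p)-\cos d(z,p)\big)+(a-b)^2 .
\]
To pass from chords to distances, put $k=\lambda/\sin\lambda$, with $k=1$ if $\lambda=0$. Since $(\sin t)/t$ decreases on $[0,\pi]$, for either order of $\lambda$ and $\ell$ we have
\[
2k(\cos\lambda-\cos\ell)=k\int_\lambda^\ell 2t\,\frac{\sin t}{t}\,dt\le\ell^2-\lambda^2 .
\]
Also $k(2-2\cos\lambda)=2\lambda\tan(\lambda/2)\ge\lambda^2$. Multiplying the chord inequality by $k$ therefore gives
\begin{equation}\label{triangle}
(1+ca+cb)\lambda^2\le\ell^2+kS\le\ell^2+S+C_s\lambda^2|S|,
\end{equation}
where $C_s$ depends only on $s$.

Let $\varphi\ge0$ be Lipschitz with compact support in $U$, and fix $t>0$. Define $u_t:\Omega\to Z$ by $u_t(x)=u(x)^{t\varphi(x)}$ in $U$ and $u_t=u$ elsewhere. For $x,x'\in U$ with $d_X(x,x')<r$, apply \eqref{triangle} to the pairs $(u(x),t\varphi(x))$ and $(u(x'),t\varphi(x'))$. Both $a-b$ and $S$ are $O(r)$ as $r\to0$, uniformly in $x,x'$. Thus
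\begin{align*}
\big(1+2ct\varphi(x)-O(r)\big)\,d(u_t(x),u_t(x'))^2\le{}& d(u(x),u(x'))^2+t^2\big(\varphi(x)-\varphi(x')\big)^2\\
&+2t\big(\varphi(x)-\varphi(x')\big)\big(f(x)-f(x')\big).
\end{align*}
For small $r$ this holds for all $x,x'\in\Omega$ with $d_X(x,x')<r$, because either both points lie in $U$ or $\varphi$ vanishes at both. Since $|f(x)-f(x')|\le d(u(x),u(x'))$, it follows that $u_t$ has finite energy. Divide by $r^2$, average over $x'\in B_r(x)$ and let $r\to0$. By (E) and polarization,
\[
(1+2ct\varphi)\,e_{u_t}\le e+2t\langle\nabla\varphi,\nabla f\rangle+t^2|\nabla\varphi|^2\qquad\text{a.e.}
\]
Minimality now gives
\[
0\le\frac1{2t}\int_\Omega(e_{u_t}-e)\le\int_\Omega\frac{\langle\nabla\varphi,\nabla f\rangle-c\varphi e+\frac t2|\nabla\varphi|^2}{1+2ct\varphi}.
\]
Let $t\to0$ and use dominated convergence.
\end{proof}

The second lemma is the standard telescoping argument; compare \cite{HK}.

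\begin{lemma}\label{poincare}
If $B$ is a ball of radius $r\le R/5$ and $\overline{5B}\subset\Omega$, then
\[
\fint_B\fint_B d(u(x),u(x'))\,d\m(x')\,d\m(x)\le Cr\fint_{5B}\sqrt e .
\]
\end{lemma}

\begin{proof}
Let $x\in B$ be a point where the limit defining $e(x)$ exists and is finite. Put $\psi=d(u(x),u(\cdot))$ and $B_j=B_{2^{1-j}r}(x)$. Then $\psi_{B_j}\to0$ and $B\subset B_0\subset3B$. By (D) and (P),
\[
\fint_B\psi\le C\psi_{B_0}=C\sum_{j\ge0}(\psi_{B_j}-\psi_{B_{j+1}})\le Cr\sum_{j\ge0}2^{-j}\fint_{2B_j}\sqrt e .
\]
By (D), $\m(B_t(x'))\le C\m(B_t(x))$ whenever $d_X(x,x')<t\le4r$. So Fubini's theorem gives
\[
\int_B\Big(\fint_{B_t(x)}\sqrt e\Big)d\m(x)\le C\int_{5B}\sqrt e\qquad(0<t\le4r).
\]
Average the first estimate over $x\in B$ and apply the second to each term.
\end{proof}

\section{Shrinking the ball}

\begin{proposition}\label{shrink}
There is $\delta=\delta(N,K^-R^2,\rho)\in(0,\frac12]$ with the following property. Let $B$ be a ball of radius $r\le R/25$ with $25B\subset\Omega$, let $p\in Z$, and let $0<s\le\rho$. If $d(u,p)\le s$ a.e.\ in $25B$, then there is $p'\in Z$ such that $d(u,p')\le(1-\delta)s$ a.e.\ in $B$.
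\end{proposition}

\begin{proof}
We choose $\delta$ at the end; the constants $C$ do not depend on it. Since $\cos((1-\delta)s)\le\cos s+\delta s^2$, it suffices to find $p'\in Z$ with
\begin{equation}\label{goal}
\cos d(u,p')\ge\cos s+\delta s^2\qquad\text{a.e.\ in }B.
\end{equation}
On $25B$ put
\[
w=\frac{\cos d(u,p)-\cos s}{s^2}\in[0,1],\qquad L=\log\Big(1+\frac w\delta\Big),\qquad\varepsilon=\frac1{\log(1+1/\delta)} .
\]
If $w\ge\delta$ a.e.\ in $B$, take $p'=p$. We may therefore assume that $L<\log2$ on a subset of $B$ of positive measure.

\medskip
\noindent\emph{Step 1: $u$ is close in mean to a point.}
Lemma~\ref{variation} gives $-\Delta w\ge s^{-2}(\cos\rho)\,e$. Using test functions of the form $\varphi/(w+\delta)$, we get
\begin{equation}\label{log}
-\Delta L\ge|\nabla L|^2+\frac{\cos\rho}{s^2}\,\frac e{w+\delta}\qquad\text{in }25B.
\end{equation}
Test \eqref{log} with $\eta^2$, where $\eta$ is $(1/r)$-Lipschitz, equals $1$ on $20B$ and vanishes outside $21B$. Since $2\eta\langle\nabla L,\nabla\eta\rangle\le\frac12\eta^2|\nabla L|^2+2|\nabla\eta|^2$, we obtain from (D) that
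\begin{equation}\label{two}
r^2\fint_{20B}|\nabla L|^2\le C,\qquad r^2\fint_{20B}\frac e{w+\delta}\le Cs^2 .
\end{equation}

The function $L_{10B}-L$ is subharmonic by \eqref{log}. By our assumption, (M), (P) and the first bound in \eqref{two},
\[
L_{10B}-\log2\le\esssup_{5B}\,(L_{10B}-L)\le C\fint_{10B}|L-L_{10B}|\le C .
\]
Concavity of the logarithm gives $w\le\varepsilon L$ and $\delta\le\varepsilon$. Hence $\fint_{10B}(w+\delta)\le C\varepsilon$. By Cauchy--Schwarz and the second bound in \eqref{two},
\[
r\fint_{10B}\sqrt e\le\Big(r^2\fint_{10B}\frac e{w+\delta}\Big)^{1/2}\Big(\fint_{10B}(w+\delta)\Big)^{1/2}\le Cs\sqrt\varepsilon .
\]
Lemma~\ref{poincare}, applied to $2B$, now provides a value $q=u(x)\in Z$ such that
\begin{equation}\label{close}
d(p,q)\le s,\qquad\fint_{2B}d(u,q)\le Cs\sqrt\varepsilon .
\end{equation}

\medskip
\noindent\emph{Step 2: move the centre towards that point.}
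Let $\tau=1-2\rho/\pi\in(0,1)$, so that $(1+\tau)\rho=(1-\tau^2)\pi/2<\pi/2$. Choose $p'\in[p,q]\subset Z$ with $d(p,p')=\tau\,d(p,q)$. Then
\[
d(q,p')\le(1-\tau)s,\qquad d(u,p')\le(1+\tau)s<\pi/2\quad\text{a.e.\ in }25B.
\]
By Lemma~\ref{variation}, the function $v=\cos d(q,p')-\cos d(u,p')$ is subharmonic in $25B$. The cosine is $2s$-Lipschitz on $[0,2s]$, so $|v|\le2s\,d(u,q)$. Thus (M) and \eqref{close} give $v\le Cs^2\sqrt\varepsilon$ a.e.\ in $B$. On the other hand,
\[
\cos d(q,p')-\cos s\ge\int_{(1-\tau)s}^s\sin t\,dt\ge\frac2\pi\int_{(1-\tau)s}^s t\,dt\ge\frac{\tau s^2}\pi .
\]
Therefore
\[
\cos d(u,p')\ge\cos s+\Big(\frac\tau\pi-C\sqrt\varepsilon\Big)s^2\qquad\text{a.e.\ in }B.
\]
Since $\varepsilon\to0$ as $\delta\to0$, we can fix $\delta\in(0,\frac12]$ with $\delta+C\sqrt\varepsilon\le\tau/\pi$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
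Put $\theta=1-\delta\ge\frac12$ and define $\alpha\in(0,1)$ by $25^{-\alpha}=\theta$. Suppose that $B_R(x)\subset\Omega$. Starting from $p_0=o$, Proposition~\ref{shrink} gives points $p_k\in Z$ with
\[
d(u,p_k)\le\theta^k\rho\qquad\text{a.e.\ in }B_{25^{-k}R}(x).
\]
These balls are nested and have positive measure, so $d(p_j,p_k)\le(\theta^j+\theta^k)\rho$. Hence $p_k$ converges to a point $\tilde u(x)\in Z$, and $d(p_k,\tilde u(x))\le\theta^k\rho$. Given $0<r\le R$, choose $k$ with $25^{-k-1}R<r\le25^{-k}R$. Then
\begin{equation}\label{decay}
d(u,\tilde u(x))\le2\theta^k\rho\le4\rho\,(r/R)^\alpha\qquad\text{a.e.\ in }B_r(x).
\end{equation}
So $\tilde u(x)$ is the essential limit of $u$ at $x$. In particular it does not depend on $R$ and is defined on all of $\Omega$. It equals $u(x)$ wherever the limit defining $e(x)$ is finite, hence a.e.

Finally, let $B_R(x)\cup B_R(y)\subset\Omega$ and $r=d_X(x,y)>0$. If $r>R$, then \eqref{holder} holds because $Z$ has diameter at most $2\rho$. If $r\le R$, the open set $B_r(x)\cap B_r(y)$ contains a midpoint of $x$ and $y$, so it has positive measure. Applying \eqref{decay} at $x$ and at $y$ on this set gives \eqref{holder} for $\tilde u$.
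\end{proof}

\paragraph{Remark.}
If $K\ge0$, then $\alpha$ does not depend on $R$. Letting $R\to\infty$ in \eqref{holder} shows that a map $X\to Z$ which is harmonic on every ball is constant. In \cite{GGZZ,Gen} this Liouville theorem is deduced from Lipschitz regularity and a Bochner inequality.

\end{document}
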